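# Network Topology and the Price of Anarchy in FIFO Packet Routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *FIFO packet routing game*, $n$ indivisible packets choose routes from a common source to a common sink and queue at edges of limited capacity. This work addresses two open problems on the makespan price of anarchy (PoA) of its uniformly-fastest-route equilibria: 1) the value of the PoA on linear multigraphs, known to lie between $\mathrm e/(\mathrm e-1)$ and $2$, and 2) whether the PoA is bounded on general networks.

We prove that the PoA on linear multigraphs is exactly $\mathrm e/(\mathrm e-1)$, and that the same holds on the larger class of *chains of bipolar pseudo-arborescences*. We also determine the PoA for every number $m$ of blocks. It is $1$, $7/5$ and $10/7$ for $m=1,2,3$, and $1/(1-(1-1/m)^m)$ for $m\ge4$. On general acyclic networks the PoA is unbounded: its worst case lies between $\Omega(n^{1/9})$ and $O(\sqrt n)$.

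## 1 Introduction

Vehicles and data packets take time to cross a network, and they delay one another at bottlenecks. When every user chooses a route selfishly, the last user may arrive later than under central planning. The worst ratio between these two completion times is the makespan *price of anarchy* (PoA).

The standard description of such delays is the bottleneck model of Vickrey [14]. Koch and Skutella [7] began the study of the PoA for its fluid version, Nash flows over time. Bhaskar et al. [1] obtained the bound $\mathrm e/(\mathrm e-1)$ when capacities may be reduced. Correa et al. [4] obtained it when only the inflow rate may be reduced. They showed that a monotonicity conjecture would remove this proviso, and they proved the conjecture for chains of parallel paths. According to [6], the conjecture has since been refuted for general networks.

Werth et al. [15] introduced the atomic version, in which indivisible packets move in discrete time through FIFO queues, and left its makespan PoA open. Related atomic games were studied by Scarsini et al. [11], who introduced *uniformly-fastest-route* equilibria, and by Cao et al. [2]. The first nontrivial bounds are due to Schmand et al. [12]. They concern *linear multigraphs*, which are series connections of layers of parallel edges, and place the PoA of this class in $[\mathrm e/(\mathrm e-1),2]$. Recently, Senge [13] reported the exact value $7/5$ for two layers. To our knowledge, no upper bound below $2$ was known for three or more layers, and boundedness on general networks was undecided.

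Our starting point is the work of Chen, Deng and Wang [3] on Braess's paradox for fluid flows, which resolved a conjecture of Macko et al. [9]. They introduced chains of *bipolar pseudo-arborescences* (BPAs) and sliced a static flow by path length. Because routes in a BPA never split after they merge, these slices govern the rate at which a block releases flow. This information can then be passed from each block to the next.

**Our contribution.** We carry this idea over to packets and settle both problems. Let
$$\rho_m:=\frac1{1-(1-1/m)^m},$$
which increases with $m$ and tends to $\mathrm e/(\mathrm e-1)$. On chains of $m$ BPAs, and also on linear multigraphs with $m$ layers, the PoA is exactly as follows (Theorem 3).

| blocks | $1$ | $2$ | $3$ | $m\ge4$ | arbitrary |
|---|---|---|---|---|---|
| PoA | $1$ | $7/5$ | $10/7$ | $\rho_m$ | $\mathrm e/(\mathrm e-1)$ |

For linear multigraphs, the entry for two layers is the result of [13], and the lower bound in the last column is from [12].

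The dominance argument of [3] requires nondecreasing inflow rates, which packet equilibria need not produce. We replace it by an inequality that holds for every arrival pattern at a block. Its simplest case is a rate–latency guarantee in the sense of network calculus [8], from which we borrow the idea of adding such guarantees along a chain. The exact constants come from comparing different rates in consecutive blocks.

Some restriction on the topology is necessary. We construct acyclic unit-capacity networks with PoA $\Omega(n^{1/9})$ (Theorem 5), which answers the boundedness question in the negative. The construction lets one packet delay many disjoint routes, as a zigzag path does in the generalized Braess graphs of Roughgarden [10]. We complement it with the upper bound $2\sqrt n+2$ for all acyclic networks (Theorem 4).

**Paper organization.** Section 2 defines the game and characterizes its equilibria. Section 3 introduces the networks and their decomposition. Section 4 determines the PoA on chains of BPAs. Section 5 treats general acyclic networks, and Section 6 concludes.

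## 2 Preliminaries

All graphs are directed and acyclic, and parallel edges are allowed.

### 2.1 Packet Model

Let $G=(V,E)$ have source $s$ and sink $t$, with every edge lying on an $s$-$t$ path. Each edge $e$ has a positive integer capacity $c_e$ and a positive integer length $\tau_e$. Packets $1,\dots,n$ are at $s$ at time $0$. A *profile* assigns an $s$-$t$ path to each packet.

Time is discrete. A packet that arrives at a vertex immediately joins the queue of its next edge. Queues are ordered by joining time, with ties broken in favor of the smaller index. At each time, after the arrivals, the first $c_e$ packets in the queue of $e$ (or all of them, if there are fewer) leave it. They reach the head of $e$ after $\tau_e$ further time units. With unit capacities this is the model of [12].

The *makespan* of a profile is the last arrival time at $t$, and $\mathrm{OPT}$ is the minimum makespan over all profiles. For a static $s$-$t$ flow $x\le c$, write $|x|$ for its value and $\tau(x)=\sum_e\tau_ex_e$.

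**Theorem 1 (Ford and Fulkerson [5]).** *The maximum amount of flow that can be sent from $s$ to $t$ at times $0,1,\dots$ so as to arrive by time $Z$, with waiting allowed, equals the maximum of $(Z+1)|x|-\tau(x)$ over static flows $x\le c$. The latter maximum is attained by an integral flow.*

Hence every instance has an integral static flow $x$ of some value $U\ge1$ such that
$$n\le U(\mathrm{OPT}+1)-\tau(x).\tag{1}$$
We fix such a flow and decompose it into $U$ unit paths. Discarding a path longer than $\mathrm{OPT}$ does not decrease the right-hand side of (1), so we assume there is none.

### 2.2 The Equilibrium and the Price of Anarchy

Following [11, 12], an *equilibrium* means a uniformly-fastest-route equilibrium: no packet can, by changing its path, arrive strictly earlier at any vertex of its current path. The PoA of an instance is the largest equilibrium makespan divided by $\mathrm{OPT}$. The *price of stability* uses the smallest equilibrium makespan instead. For a class of instances we take the supremum.

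Fix a profile. Let $N_e^p(y)$ be the number of packets $q<p$ that reach the head of $e$ through $e$ at time $y$. Define
$$T_e^p(z):=\min\{y\ge z+\tau_e\mid N_e^p(y)<c_e\},$$
and define labels by
$$l_s(p):=0,\qquad l_w(p):=\min_{e=vw}T_e^p(l_v(p)).$$
Since $T_e^p(z)$ is nondecreasing in both $z$ and $p$, the labels are nondecreasing in $p$. Call packet $p$ *greedy* if it reaches each vertex $v$ of its path at time $l_v(p)$.

The sequential structure of equilibria is well known (cf. [12, 15]). We prove it in the form that we need.

**Lemma 1.**

*(i) Suppose that packets $1,\dots,p-1$ are greedy in a profile $S$. Let $S'$ be any profile in which they keep their paths. Then they keep their arrival times in $S'$, and no packet $q\ge p$ reaches any vertex $v$ before time $l_v(p)$. Moreover, $p$ arrives at the times $l_v(p)$ along any initial part of its path whose edges $e=vw$ satisfy $l_w(p)=T_e^p(l_v(p))$.*

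*(ii) A profile is an equilibrium if and only if all packets are greedy.*

*Proof.* For (i), we use induction along a topological order, for all such $S'$ (including $S$) at once. Suppose that the assertions hold at the tail of $e=vw$. A packet $q<p$ that uses $e$ joins its queue at time $l_v(q)\le l_v(p)$. It is therefore ahead of all packets of index at least $p$, and its exit time is unaffected by them.

A packet of index at least $p$ can leave the queue only at a time when fewer than $c_e$ packets of index below $p$ do. Thus it reaches $w$ no earlier than $T_e^p(l_v(p))\ge l_w(p)$. If $p$ joins at time $l_v(p)$, it is directly behind the packets of smaller index and reaches $w$ exactly at $T_e^p(l_v(p))$.

For (ii), if all packets are greedy, then (i) rules out improving deviations. Otherwise, let $p$ be the first packet that is not greedy. It reaches some vertex $v$ later than $l_v(p)$. By (i), it improves by following edges that attain the labels from $s$ to $v$, and then its old path. ∎

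In particular, routing the packets greedily in index order produces an equilibrium.

### 2.3 Open Problems

**Problem 1** (the gap left in [12]). Determine the PoA on linear multigraphs.

**Problem 2** ([15], see also [12]). Is the PoA on general networks bounded by a constant?

## 3 Topological Structure

### 3.1 Chains of BPAs

**Definition 1 ([3]).** A single-source single-sink graph is a *bipolar pseudo-arborescence* (BPA) if each vertex other than its source and sink has exactly one outgoing edge. A *chain of $m$ BPAs* is a series connection of BPAs $B_1,\dots,B_m$, called its *blocks*.

We write $v_{j-1}$ and $v_j$ for the source and sink of $B_j$, so $v_0=s$ and $v_m=t$. A layer of parallel edges is a BPA without inner vertices. Hence a linear multigraph with $m$ layers is a chain of $m$ BPAs.

### 3.2 Network Decomposition

Let $G$ be a chain of $m$ BPAs. Let $d_j$ be the length of a shortest $v_{j-1}$-$v_j$ path, and put $L:=d_1+\dots+d_m\ge m$.

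In the manner of the shortest-path flow decomposition of [3], we slice the flow $x$ of (1) by path length. Its restriction to $B_j$ consists of $U$ unit paths, whose lengths we write as
$$d_j+\lambda^j_1\le\dots\le d_j+\lambda^j_U.$$
The first $k$ slices form a feasible flow of value $k$ in $B_j$, all of whose paths have length at most $d_j+\lambda^j_k$.

For real $u\in(0,U]$, put $\lambda^j(u):=\lambda^j_{\lceil u\rceil}$. Let
$$\Lambda_j:=\sum_{k=1}^U\lambda^j_k=\int_0^U\lambda^j(u)\,du,\qquad\Lambda:=\sum_{j=1}^m\Lambda_j.$$
Then $\tau(x)=UL+\Lambda$, and (1) becomes
$$n+\Lambda\le U(\mathrm{OPT}+1-L).\tag{2}$$

## 4 Equilibrium Dynamics

Fix an equilibrium with makespan $C$ on a chain of $m$ BPAs.

### 4.1 Packets in a Single Block

The first lemma says that a block works at rate at least $k$ whenever it holds a packet for longer than its $k$-th slice.

**Lemma 2.** *Let $1\le k\le U$. Suppose that some packet reaches $v_{j-1}$ by time $y-d_j-\lambda^j_k$ and reaches $v_j$ after time $y$. Then at least $k$ packets reach $v_j$ exactly at time $y$.*

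*Proof.* Let $p$ be this packet, and let $f$ be the flow formed by the first $k$ slices of $B_j$. For a vertex $v\ne v_{j-1}$ of $B_j$, let $y_v$ be $y$ minus the length of the unique $v$-$v_j$ path, and let $f(v)$ be the flow entering $v$. We prove by induction along a topological order that
$$l_v(p)>y_v\quad\Longrightarrow\quad\text{at least } f(v)\text{ packets reach } v\text{ exactly at time } y_v.$$
Since $p$ is greedy, the case $v=v_j$ is the lemma.

Assume $l_v(p)>y_v$, and consider an edge $e=uv$ with $f_e>0$. It suffices to show that at least $f_e$ packets arrive through $e$ at time $y_v$. Note that $T_e^p(l_u(p))\ge l_v(p)>y_v$.

*Case 1: $l_u(p)+\tau_e\le y_v$.* The definition of $T_e^p$ gives $N_e^p(y_v)=c_e\ge f_e$. This case always applies when $u=v_{j-1}$, because the path of $f$ that begins with $e$ has length at most $d_j+\lambda_k^j$.

*Case 2: $l_u(p)+\tau_e>y_v$.* Now $u$ is an inner vertex and $e$ is its only outgoing edge. Hence $f(u)=f_e$ and $l_u(p)>y_v-\tau_e=y_u$. By induction, at least $f_e$ packets reach $u$ at time $y_u$, and all of them join the queue of $e$. Since $c_e\ge f_e$, at least $f_e$ packets leave that queue at time $y_u$. ∎

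For $y\in\mathbb Z$, let $D_j(y)$ be the number of packets that reach $v_j$ strictly before time $y+d_1+\dots+d_j$. Thus $D_j(y)=0$ for $y\le0$, and $D_0(y)=n$ for $y\ge1$. Lemma 2 gives
$$D_j(y)-D_j(y-1)<k\quad\Longrightarrow\quad D_j(y)\ge D_{j-1}(y-\lambda^j_k).\tag{3}$$

For $u\ge0$, we measure how far the arrivals at $v_j$ fall behind a stream of rate $u$ by
$$\Phi_j(u):=\max\{uy-D_j(y)\mid y\in\mathbb Z,\ D_j(y)<n\}.$$
Negative $y$ can be omitted, which leaves finitely many terms. Hence $\Phi_j$ is nonnegative, convex and piecewise linear. Also $\Phi_j(0)=0$ and $\Phi_0\equiv0$. Since $D_m(C-L)\le n-1$, we have
$$\Phi_m(u)\ge u(C-L)-(n-1).\tag{4}$$

**Lemma 3.** *Let $1\le j\le m$ and $0<u\le U$. Then $\Phi_j(u)\le\Phi_{j-1}(u)+u\lambda^j(u)$. If $\Phi_j$ is differentiable at $u$, then for every $r\ge0$,*
$$\Phi_j(u)+(r-u)\Phi_j'(u)\le\Phi_{j-1}(r)+r\lambda^j(u).\tag{5}$$

*Proof.* Write $\lambda=\lambda^j(u)$, and let $y$ be the smallest maximizer in the definition of $\Phi_j(u)$. Comparison with $y-1$ gives $D_j(y)-D_j(y-1)<u\le\lceil u\rceil$. By (3), we have $D_{j-1}(y-\lambda)\le D_j(y)<n$. Therefore
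$$\Phi_j(u)+(r-u)y=ry-D_j(y)\le r(y-\lambda)-D_{j-1}(y-\lambda)+r\lambda\le\Phi_{j-1}(r)+r\lambda.$$
Taking $r=u$ proves the first assertion. At a point of differentiability we have $\Phi_j'(u)=y$, which proves the second. ∎

### 4.2 Packets in Chains of BPAs

Using the same rate in all blocks gives a first bound.

**Corollary 1.** *For $1\le k\le U$, we have $C\le L+\sum_j\lambda^j_k+(n-1)/k$. In particular, $C=\mathrm{OPT}$ whenever $\mathrm{OPT}=L$.*

*Proof.* Sum the first assertion of Lemma 3 over $j$ with $u=k$, and apply (4).

If $\mathrm{OPT}=L$, then (2) gives $\Lambda\le U-n$. The nonnegative integers $\sum_j\lambda_k^j$ are nondecreasing in $k$ and sum to $\Lambda$, so the one with $k=n$ is zero. Hence $C<L+1$. ∎

To obtain sharp constants, we let the rates form a geometric sequence along the chain and average over its ratio.

**Theorem 2.** *Every equilibrium on a chain of $m$ BPAs satisfies*
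$$C-L<\rho_m\,(\mathrm{OPT}+1-L).$$

*Proof.* For $w\in[0,1]$, define $F_j(w):=\Phi_j(Uw^{j-1})$, and let $I_j:=\int_0^1F_j(w)\,dw$. Here $F_1$ is the constant $\Phi_1(U)$.

For $j=1$, divide (5) by $r$ and let $r\to\infty$. As $\Phi_0\equiv0$, we get $\Phi_1'\le\lambda^1$ almost everywhere. Thus $I_1=\Phi_1(U)\le\Lambda_1$.

For $j\ge2$, apply (5) with $u=Uw^{j-1}$ and $r=Uw^{j-2}$, and multiply by $j-1$. For almost every $w$,
$$(j-1)F_j(w)+(1-w)F_j'(w)\le(j-1)F_{j-1}(w)+(j-1)Uw^{j-2}\lambda^j(Uw^{j-1}).$$
We integrate over $[0,1]$. The function $F_j$ is Lipschitz with $F_j(0)=0$, so $\int_0^1(1-w)F_j'(w)\,dw=I_j$. The last term integrates to $\Lambda_j$. Hence
$$jI_j\le(j-1)I_{j-1}+\Lambda_j.$$
Summing over the blocks yields $mI_m\le\Lambda$.

By (4) and $F_m\ge0$,
$$\Lambda\ge m\int_{1-1/m}^1\bigl(Uw^{m-1}(C-L)-(n-1)\bigr)\,dw=\frac{U(C-L)}{\rho_m}-(n-1).$$
Together with (2), this gives $U(C-L)/\rho_m\le U(\mathrm{OPT}+1-L)-1$. ∎

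### 4.3 Tight Instances

Let $r_1\ge\dots\ge r_m$ be positive integers with a common multiple $M$, and let $n=M+1$. For $j\ge2$, choose an integer
$$\Delta_j\ge M/r_j-M/r_{j-1}.\tag{6}$$
Consider the unit-capacity linear multigraph whose $j$-th layer has $r_j$ *short* edges of length $1$ and $r_1-r_j$ *long* edges of length $1+\Delta_j$.

**Lemma 4.** *This instance has an equilibrium of makespan $m+M/r_m$. If all inequalities (6) are strict, every equilibrium has this makespan. Moreover,*
$$\mathrm{OPT}\le m-1+\Bigl\lceil\frac{n+\sum_{j\ge2}(r_1-r_j)\Delta_j}{r_1}\Bigr\rceil.$$

*Proof.* We show by induction on $p$ and $j$ that packet $p$ can greedily use short edges and reach $v_j$ at time $j+\lfloor(p-1)/r_j\rfloor$.

The earlier packets occupy all short edges of layer $j$ at all smaller exit times. They leave one free at this time, and $p$ reaches $v_{j-1}$ early enough to use it. A long edge offers no time earlier than $j+\lfloor(p-1)/r_{j-1}\rfloor+\Delta_j$. The integer
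$$\lfloor(p-1)/r_j\rfloor-\lfloor(p-1)/r_{j-1}\rfloor$$
is less than $M/r_j-M/r_{j-1}+1$, and hence is at most $M/r_j-M/r_{j-1}$. So a long edge is never better, and it is strictly worse when (6) is strict. Lemma 1 now gives the first two assertions.

The network is the union of $r_1$ edge-disjoint paths of total length $mr_1+\sum_{j\ge2}(r_1-r_j)\Delta_j$. A path of length $\ell$ can deliver $\max\{0,Z+1-\ell\}$ packets by time $Z$. Summing over the paths proves the last assertion. ∎

We can now answer Problem 1.

**Theorem 3.** *On chains of $m$ BPAs, and on unit-capacity linear multigraphs with $m$ layers, the PoA equals $1$ for $m=1$, $7/5$ for $m=2$, $10/7$ for $m=3$, and $\rho_m$ for $m\ge4$. For $m\ge4$, the price of stability also equals $\rho_m$. With no restriction on $m$, the PoA of both classes is $\mathrm e/(\mathrm e-1)$.*

*Proof.* *Upper bounds.* Since $L\ge m$ and $\rho_m\ge1$, Theorem 2 gives
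$$C<\rho_m\mathrm{OPT}+m-(m-1)\rho_m.$$

- For $m=1$, this reads $C<\mathrm{OPT}+1$.
- For $m=2$, we have $\rho_2=4/3$, and integrality gives $3C\le4\,\mathrm{OPT}+1$. This implies $C\le\frac75\mathrm{OPT}$ for every integer $\mathrm{OPT}\ge3$. If $\mathrm{OPT}=2$, then $\mathrm{OPT}=L$ and Corollary 1 applies.
- For $m=3$, we have $\rho_3=27/19$, so $19C\le27\,\mathrm{OPT}+2$. If $7C\ge10\,\mathrm{OPT}+1$, then $190\,\mathrm{OPT}+19\le133C\le189\,\mathrm{OPT}+14$, which is impossible.
- For $m\ge4$, we have $(1-1/m)^m\ge81/256>1/m$. Equivalently $(m-1)\rho_m>m$, so $C<\rho_m\mathrm{OPT}$.

*Lower bounds.* We apply Lemma 4. For $m=2$, take $(r_1,r_2)=(5,2)$, $M=10$ and $\Delta_2=3$. Then $C=7$ and $\mathrm{OPT}\le5$.

For $m=3$, take $(r_1,r_2,r_3)=(35,21,15)$, $M=105$ and $\Delta_2=\Delta_3=2$. Then $C=10$ and $\mathrm{OPT}\le2+\lceil174/35\rceil=7$.

For $m\ge4$, take $r_j=(m-1)^{j-1}m^{m-j}$ and $\Delta_j=M/r_j-M/r_{j-1}+1=M/(mr_j)+1$. Every equilibrium has makespan $m+M/r_m$. Let $M\to\infty$ with $m$ fixed. Then
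$$\sum_{j\ge2}\Delta_j=\frac M{r_m}-\frac M{r_1}+O(1),\qquad\sum_{j\ge2}r_j\Delta_j=\frac{m-1}mM+O(1).$$
Hence
$$\mathrm{OPT}\le\frac M{r_m}-\frac{m-1}m\cdot\frac M{r_1}+O(1)=\frac M{\rho_mr_m}+O(1).$$
Thus the price of stability, and with it the PoA, is at least $\rho_m$.

Finally, all the values found are below $\mathrm e/(\mathrm e-1)$, and $\rho_m$ tends to this number. ∎

## 5 General Networks

### 5.1 An Upper Bound

**Theorem 4.** *On every acyclic network, the PoA with $n$ packets is at most $2\sqrt n+2$.*

*Proof.* Fix an equilibrium. Put $Z=\mathrm{OPT}$ and $C=l_t(n)$.

First, $l_w(p+1)\le l_w(p)+1$ for every $w$, by induction along a topological order. Indeed, let $e=vw$ attain $l_w(p)$. Then $l_v(p+1)+\tau_e\le l_w(p)+1$, and no packet $q\le p$ reaches $w$ after time $l_w(p)$. Since $l_t(1)\le Z$, we obtain $C\le Z+n-1$.

Next, let $y\ge0$ be a multiple of $2Z$ with $y+2Z<C$, and let $p$ be the first packet with $l_t(p)>y+2Z$. Along each of the $U$ unit paths of $x$, consider a fictitious walker that starts at time $y$ and crosses edges according to the maps $T_e^p$. By monotonicity of these maps, it reaches $t$ no earlier than $l_t(p)$. Its path has length at most $Z$, so it waits at no fewer than $Z$ of the times $y,\dots,y+2Z-1$.

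Whenever a walker waits on $e$, exactly $c_e$ packets of index below $p$ leave the queue of $e$. At most $x_e\le c_e$ walkers use $e$. Hence packets of index below $p$ make at least $UZ$ queue departures at these $2Z$ times. Each packet makes at most one departure at a time, so at least $U/2$ packets are involved. All of them reach $t$ during $(y,y+2Z]$.

By (1) we have $n\le UZ$. Thus there are at most $2Z$ such values of $y$, and $C\le2Z(2Z+1)$. Altogether,
$$C/Z\le\min\{1+n/Z,\ 4Z+2\}\le2\sqrt n+2.\qquad∎$$

### 5.2 Certifying an Equilibrium

For the lower bound, it is convenient to give each vertex its own origin of time. Take an acyclic unit-capacity graph with an integer *shift* $\sigma_e$, possibly negative, on each edge. Let $\pi(v)$ be the maximum of $\sum_e(1-\sigma_e)$ over all $s$-$v$ paths. For $e=vw$, define
$$\tau_e:=\pi(w)-\pi(v)+\sigma_e\ge1.$$
The length of an $s$-$t$ path is then $\pi(t)$ plus the sum of its shifts.

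We route packets in *rounds* $\theta=0,1,\dots$. Each round consists of edge-disjoint $s$-$t$ paths with one packet on each, and packets of earlier rounds get smaller indices.

**Lemma 5.** *Suppose that each round $\theta$ has heights $h^\theta:V\to\mathbb Z$, with $h^\theta(s)=0$, such that every edge $e=vw$ satisfies the following.*

*(A) Either $h^\theta(w)\le h^\theta(v)+\sigma_e$, or $e$ is used in some round $\theta'<\theta$ with $h^\theta(w)\le h^{\theta'}(w)+1$.*

*(B) If $e$ is used in round $\theta$, then $h^\theta(w)\ge h^\theta(v)+\sigma_e$, and $h^\theta(w)>h^{\theta'}(w)$ for every earlier round $\theta'$ that uses $e$.*

*Then the profile is an equilibrium, and each packet of round $\theta$ reaches each vertex $v$ of its path at time $\pi(v)+h^\theta(v)$.*

*Proof.* Let $p$ belong to round $\theta$, and assume that all earlier packets are greedy with the stated times. For $e=vw$, let $y_e$ be the last time at which one of them arrives through $e$, with $y_e=-\infty$ if there is none. That packet joined the queue by time $l_v(p)$, and the edge stayed busy until it left. Hence
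$$T_e^p(l_v(p))=\max\{l_v(p)+\tau_e,\ y_e+1\}.$$
By (A) and induction along a topological order, $l_v(p)\ge\pi(v)+h^\theta(v)$ for all $v$. By (B) and edge-disjointness within the round, the path of $p$ attains these lower bounds. Lemma 1 completes the induction and shows that the profile is an equilibrium. ∎

### 5.3 A Polynomial Lower Bound

**Theorem 5.** *For every integer $K\ge2$, there is an acyclic unit-capacity instance with at most $2K^9$ packets whose PoA is at least $K/7$. Hence the worst PoA with at most $n$ packets is $\Omega(n^{1/9})$.*

The network has $K^3$ disjoint short *rows*, which a planner can use in parallel. In the equilibrium, only $O(K^2)$ packets per round keep all rows congested. A *loader* waits on up to $K$ rows in turn. Between two rows it passes a *gate*, a shortcut that compensates for its waiting. Gates must not be useful too early, so *sweepers* keep them occupied, each sweeper passing through many gates. Sweepers leave through *lanes*, which *fillers* keep occupied at other times.

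*Proof.* **The network.** Shifts are zero unless stated otherwise. There are $K^4$ *modules*, numbered $\varphi=0,\dots,K^4-1$. Each has the following parts.

- *Rows.* For each of $K^2$ *copies* and each *level* $i=0,\dots,K-1$, there is a path $v^i_0,\dots,v^i_{K^2}$. We suppress the copy in the notation. The edge $v^i_av^i_{a+1}$ lies in *column* $a$, and it has shift $K$ if $a<i$.
- *Gates.* For each copy, each level $i\ge1$ and each column $a\ge i$, there are $K$ gates. Each is a path $g_{(i-1)K},\dots,g_{aK}$. It has an *entry edge* of shift $-K$ from $v^i_{a+1}$ to its first vertex, and an *exit edge* from its last vertex to $v^{i-1}_a$.
- *Clocks.* For each level $i\ge1$, there is a vertex $z_i$ and an edge $sz_i$ of shift $\varphi K^3+(i-1)K$.

The last vertex of each row is joined to the first vertex of the corresponding row in the next module. The source is joined to the first vertices of the rows in the first module, and the last vertices of the rows in the last module are joined to $t$. This gives $K^3$ edge-disjoint *complete rows* from $s$ to $t$.

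For each level $i\ge1$ and each $\gamma=0,\dots,K-1$, there is also a *lane* $(i,\gamma)$. It is a path
$$u_{\gamma K^6},\ u_{\gamma K^6+1},\ \dots,\ u_{(\gamma+1)K^6},\ t.$$

In each module $\varphi$, fix an order of all gates of level $i$, over all copies, in which columns are nonincreasing. For each integer $y$ with $(i-1)K\le y<K^3$, let $g^1,\dots,g^k$ be the gates of level $i$ whose column $a$ satisfies $aK>y$, in this order. Add the *links*
$$z_i\to g^1_y,\qquad g^1_{y+1}\to g^2_y,\qquad\dots,\qquad g^k_{y+1}\to u_{\varphi K^3+y}.$$
The last head belongs to lane $(i,\gamma)$ with $\gamma=\lfloor(\varphi K^3+y)/K^6\rfloor$. If $k=0$, a single link joins $z_i$ to this head. The remaining edges are *private edges* leaving $s$, which we introduce with the packets.

**The heights.** The rounds are $\theta=0,\dots,K^7-1$. Put $h^\theta(s)=0$, $h^\theta(t)=\theta$, and $h^\theta(u_y)=\min\{\theta,y\}$.

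In module $\varphi$, use the local round $\vartheta=\theta-\varphi K^3$ and the local height $h=h^\theta-\varphi K^3$. For $0\le\vartheta\le K^3$, define
$$\begin{aligned}
h(v^i_a)&=\min\{aK,\ \max\{\vartheta,iK\}\},\\
h(z_i)&=\max\{\vartheta,(i-1)K\},\\
h(g_y)&=\max\{h(v^i_{a+1})-K,\ \min\{\vartheta,y\}\},
\end{aligned}$$
where $g$ is a gate of level $i$ and column $a$. For $\vartheta>K^3$, keep the values at $K^3$. For $\vartheta<0$, take the values at $0$ and add $\vartheta$.

**The packets.** Write $\theta=\varphi K^3+\vartheta$ with $0\le\vartheta<K^3$, and let $a=\lfloor\vartheta/K\rfloor$. Round $\theta$ has the following packets.

- *One loader per copy.* It takes a private edge to $v^i_a$ in module $\varphi$, where $i=\min\{a,K-1\}$. It crosses the row edge of column $a$ and takes a gate to $v_a^{i-1}$. It repeats this down to level $0$ and then follows its row of level $0$ to $t$. The $K$ rounds belonging to column $a$ use different gates.
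- *One sweeper for each level $i\ge1$ with $(i-1)K\le\vartheta$.* It goes to $z_i$ in module $\varphi$. It then alternates between the links for $y=\vartheta$ and the gate edges $g_\vartheta g_{\vartheta+1}$, and follows its lane to $t$.
- *One filler for each lane $(i,\gamma)$ with $\gamma K^6\le\theta$ that has no sweeper in this round.* It takes a private edge to the vertex of index $\min\{\theta,(\gamma+1)K^6\}$ and follows the lane to $t$.

Each private edge is used once, and its shift is the value of $h^\theta$ at its head in that round. Loaders use gates of column $a$, whereas sweepers use gates of larger columns. Hence the paths of a round are edge-disjoint.

Along any path, the module number never decreases and the level of the visited rows never increases. Gates of level $i$ lie between rows of levels $i$ and $i-1$. Links between gates respect the fixed order, and lanes lead only to $t$. So the network is acyclic.

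**Condition (A).** First consider a module at a local round $0\le\vartheta\le K^3$. In every round, the heights along the path of a sweeper equal that round at all vertices other than $s$. This follows from the definitions, since $h(v^i_{a+1})-K\le\vartheta$ whenever $\vartheta\ge(i-1)K$.

1. *Row edges.* If $a<i$, the two heights differ by the shift $K$. If $a\ge i$ and $\vartheta\le aK$, they are equal. Otherwise the head has height $y=\min\{\vartheta,(a+1)K\}$. A loader used the edge in local round $y-1$, with head height $y-1$.
2. *Entry and exit edges.* We have $h(v^i_{a+1})\ge iK$. So the first vertex of a gate has height exactly $h(v^i_{a+1})-K$. Also $h(g_{aK})\ge\max\{(i-1)K,\min\{\vartheta,aK\}\}=h(v^{i-1}_a)$.
3. *Gate edges.* Either $h(g_{y+1})=h(g_y)$, or $\vartheta>y$ and $h(g_{y+1})=y+1$. In the latter case, a sweeper used the edge in local round $y$, with head height $y$.
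4. *Clock edges.* If $\vartheta\le(i-1)K$, the first alternative of (A) holds. Otherwise a sweeper used the edge in local round $\vartheta-1$, with head height $\vartheta-1$.
5. *Links into gates.* Every vertex of a gate of level $i$ has height at most $h(z_i)$. Also $h(v^i_{a+1})$ is nondecreasing in $a$ and independent of the copy. By the order of the gates, no link between gates increases the height.

For $\vartheta>K^3$, the same arguments apply because the heights no longer change. At $\vartheta=0$, all these edges satisfy the first alternative of (A). Lowering all heights in the module by the same amount preserves it, which covers $\vartheta<0$.

We check the remaining edges in an arbitrary round.

6. *Edges joining rows.* The last vertex of a row has local height at least $\min\{\vartheta,K^3\}$. Measured in the same module, this is the height of the first vertex of the next row. In the last module it is the height of $t$. The edges from $s$ to the first module join vertices of height $0$.
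7. *Links into lanes.* The tail of the link for $y$ has local height at least $\min\{\vartheta,y\}$, which is the height of its head measured in the same module.
8. *Lane edges.* The ends of $u_yu_{y+1}$ have equal heights if $\theta\le y$. Otherwise the head has height $y+1$, and the edge was used in round $y$ with head height $y$. The ends of the last edge of lane $(i,\gamma)$ have equal heights if $\theta\le(\gamma+1)K^6$. Otherwise that edge was used in round $\theta-1$, with head height $\theta-1$.
9. *Private edges.* When a private edge is used, its head already has the largest height it ever attains.

**Condition (B).** A loader has local height $aK$ at $v^i_a$ and $\vartheta$ at $v^i_{a+1}$. Inside its gate the heights are $\max\{\vartheta-K,y\}$, rising from $\vartheta-K$ to $aK$. From $v^0_{a+1}$ onward, $h^\theta$ equals $\theta$.

A sweeper has $h^\theta=\theta$ after leaving $s$, and the shift of its clock edge is at most $\theta$. A filler enters its lane at height at most $\theta$ and has height $\theta$ afterwards. This proves the first inequality of (B) for all packets.

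For the second inequality, private edges, entry edges, exit edges and links are used once. A gate edge $g_yg_{y+1}$ is used twice: by a sweeper with local head height $y$, and later by a loader with local head height at least $y+1$. For every other edge, $h^\theta$ at the head equals $\theta$ whenever the edge is used. Thus (B) holds.

By Lemma 5, the profile is an equilibrium with makespan $\pi(t)+K^7-1\ge K^7$.

**The optimum.** We bound $\pi(t)$ by counting the edges of an $s$-$t$ path.

- The path visits rows in at most $K^4+K$ pairs of a module and a level. Each pair contributes at most $K^2+1$ edges, including the edge on which the path leaves.
- The path enters at most $K-1$ systems consisting of the clock and the gates of one level in one module. Such a system has at most $K^5$ gates, so the path uses at most $K^5+1$ of its links. A gate edge raises the index $y$ by one, and a link between gates lowers it by one. So the path uses at most $K^5+K^3$ gate edges of the system, and at most one exit edge.
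- The first edge and the lane contribute at most $K^6+2$ edges.

The only negative shifts are those of the entry edges, and the path has at most $K-1$ of them. Therefore
$$\pi(t)\le(K^4+K)(K^2+1)+(K-1)(2K^5+K^3+2+K)+K^6+2\le4K^6.$$

Each round has at most $K^2$ loaders and at most $K(K-1)$ other packets, so $n\le2K^9$. A complete row has total shift at most $K^4\cdot K^2$, and hence length at most $5K^6$. Spreading the packets evenly over the $K^3$ complete rows gives
$$\mathrm{OPT}\le5K^6+2K^6=7K^6.$$
The PoA of the instance is therefore at least $K/7$. ∎

Theorem 5 answers Problem 2 in the negative.

## 6 Conclusion

Slicing a static flow block by block, as Chen, Deng and Wang did for fluid flows, also controls the equilibria of FIFO packet routing. It yields the exact PoA on chains of BPAs for every number of blocks, and in particular the value $\mathrm e/(\mathrm e-1)$ on linear multigraphs. On general acyclic networks, the PoA grows polynomially with the number of packets.

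Three questions remain. The exponent of this growth is only located between $1/9$ and $1/2$. Our lower bound concerns one particular equilibrium, so it does not determine the price of stability on general networks. Finally, Lemma 2 uses the unique outgoing edges of a BPA, and the network of Theorem 5 is not series-parallel. We do not know whether the PoA on series-parallel networks is bounded.
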